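\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Lassalle's monomial positivity conjecture for Jack characters\\ in the two highest degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lassalle conjectured that each component of the Kerov polynomials of Jack
characters is described by one symmetric function, independent of the length of the
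cycle, and that this function has positive coefficients in the monomial basis. We prove
the positivity in the two highest degrees, for every component. As a consequence we find
the exact order of magnitude of all coefficients of a given component on long cycles.
\end{abstract}

\section{Introduction}

For a partition $\mu$, we write $|\mu|$ for its size, $\ell(\mu)$ for its number of
parts and $|\Aut\,\mu|$ for the product of the factorials of its multiplicities. The
symbols $p_\mu$, $m_\mu$ and $h_s$ denote the power sum, monomial and complete symmetric
functions. For $\lambda\vdash n$, let $J_\lambda=\sum_\rho\theta_\rho(\lambda)p_\rho$ be
the Jack function with parameter $\alpha$, normalized by $\theta_{1^n}(\lambda)=1$. The
\emph{Jack character} of a $k$-cycle is
\[
\Ch_k(\lambda)=k\,\theta_{k1^{n-k}}(\lambda)\qquad(2\le k\le n),
\]
with $\Ch_1(\lambda)=n$ and $\Ch_k(\lambda)=0$ for $k>n$. At $\alpha=1$ this is the
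normalized character of the symmetric group.

Two sets of coordinates on Young diagrams are known to give positive formulas for
normalized characters. The first is Stanley's multirectangular coordinates. Stanley's
formula in these coordinates was proved for the terms of highest degree by Rattan
\cite{R} and in general by F\'eray \cite{F1}, and its Jack analogue was proved by
Ben~Dali and Do{\l}\k{e}ga \cite{BD}. The second is the free cumulants, for which
F\'eray \cite{F2} proved Kerov's positivity conjecture. This paper concerns the Jack
analogue of the second.

Write the Pieri rule as $p_1J_\lambda=\sum_i\pi_iJ_{\lambda^{(i)}}$, where
$\lambda^{(i)}$ has one more box in row $i$. The \emph{free cumulants} $R_l=R_l(\lambda)$
are defined by
\[
G(z)=\sum_i\frac{\pi_i}{z-\alpha\lambda_i+i-1},\qquad
G\Big(\frac1u+R(u)\Big)=u,\qquad R(u)=\sum_{l\ge2}R_lu^{l-1}.
\]
Our $R_l$ is $\alpha^l$ times that of Lassalle \cite{L2}. For fixed $\alpha>0$ the $R_l$
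are algebraically independent functions of $\lambda$ (see \cite{L2,DF}). Put
$\beta=1-\alpha$ and give $R_l$ weight $l$. There is a unique expansion
\[
\alpha\,\Ch_k=\sum_{0\le j\le i}\alpha^{i-j}\beta^j\,K_k^{(i,j)},
\]
in which $K_k^{(i,j)}\in\Q[R_2,R_3,\dots]$ has weight $k+1-2i+j$. It was conjectured in
\cite{L2} and established by Do{\l}\k{e}ga and F\'eray \cite{DF}. For example,
\[
\alpha\,\Ch_4=R_5+\beta(6R_4+R_2^2)+(5\alpha+11\beta^2)R_3+(7\alpha\beta+6\beta^3)R_2 .
\]
Throughout we set $d=2i-j$, and for $\mu$ with no part $1$ we set
\[
\cR_\mu=\frac1{|\Aut\,\mu|}\prod_s(\mu_s-1)R_{\mu_s}.
\]
The following is from \cite[Section 11]{L2}.

\begin{conjecture}[Lassalle]\label{conj}
For $(i,j)\ne(0,0)$ there is an inhomogeneous symmetric function $f_{ij}$ of degree
$2d-2$, independent of $k$, such that
\[
K_k^{(i,j)}=k\sum_{|\mu|=k-d+1}(\ell(\mu)+d-2)!\,f_{ij}(\mu)\,\cR_\mu .
\]
Moreover, $f_{ij}=\sum_\rho c^{(i,j)}_\rho m_\rho$ with positive rational coefficients.
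\end{conjecture}

This is much stronger than nonnegativity of the coefficients of $K_k^{(i,j)}$. The case
$j=0$ concerns ordinary characters. There, Goulden and Rattan \cite{GR} expressed each
component by differential operators applied to a single series, Lassalle \cite{L1} made
the corresponding conjectures, and Do{\l}\k{e}ga and \'Sniady \cite{DS} proved that the
symmetric function exists. For $d=1$ one has $f_{11}=1/2$ (see \cite{DF}). For $i=j$,
\'Sniady \cite{S} gave a combinatorial formula for the coefficients of $K_k^{(i,i)}$.
Our results hold for all $(i,j)$.

\begin{theorem}[Main Theorem]\label{main}
Let $0\le j\le i$ and $d=2i-j\ge2$. There are strictly positive rational numbers
$c_\rho^{(i,j)}$, one for each partition $\rho$ of $2d-2$ or of $2d-3$, and a symmetric
function $e_{ij}$ of degree at most $2d-3$, such that for all $k$
\begin{equation}\label{eq:main}
K_k^{(i,j)}=\sum_{|\mu|=k-d+1}(\ell(\mu)+d-2)!\,
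\Big(k\sum_\rho c_\rho^{(i,j)}m_\rho(\mu)+e_{ij}(\mu)\Big)\,\cR_\mu .
\end{equation}
\end{theorem}

Since $k=|\mu|+d-1$ has degree one in $\mu$, these numbers are the coefficients of
Conjecture~\ref{conj} in the two highest degrees. They are computed by the
subtraction-free recursion of Proposition~\ref{prop:rec}.

\begin{cor}[Main Corollary]\label{cor}
Fix $(i,j)$ with $d\ge2$. There are constants $0<b_1<b_2$ such that, for all large $k$
and \emph{every} $\mu\vdash k-d+1$ with no part $1$, the coefficient of $\cR_\mu$ in
$K_k^{(i,j)}$ lies between $b_1k^{2d-1}(\ell(\mu)+d-2)!$ and
$b_2k^{2d-1}(\ell(\mu)+d-2)!$.
\end{cor}

These results fall short of Conjecture~\ref{conj}. We do not prove that $e_{ij}$ is
divisible by $|\mu|+d-1$, and we prove nothing about signs in degrees below $2d-3$.

In Section~\ref{sec:lax} we derive a functional equation for Jack characters and compare
it with a simpler ``flat'' equation. In Section~\ref{sec:dunkl} we solve the flat
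equation using Dunkl operators. The main results are proved at the end of
Section~\ref{sec:proof}.

\section{The Nazarov--Sklyanin construction and a local equation}\label{sec:lax}

Let $L=(L_{ab})_{a,b\ge0}$ be the matrix of operators on symmetric functions with entries
\[
L_{aa}=-\beta a,\qquad L_{a,a+s}=p_s,\qquad L_{a+s,a}=\alpha s\frac{\partial}{\partial p_s}
\qquad(s\ge1).
\]
We use the theorem of Nazarov and Sklyanin \cite{NS}, in the form involving the
transition measure (see \cite{CDM}): as series in $1/z$,
\begin{equation}\label{eq:NS}
\big((z-L)^{-1}\big)_{00}\,J_\lambda=G(z)\,J_\lambda .
\end{equation}

We first describe the equation that \eqref{eq:NS} will give. Let $A$ be a $\Q$-algebra
containing elements $\alpha,\beta,c,\hbar$, complete and separated in the $\hbar$-adic
topology. A \emph{sequence} is a family $V=(V_n)_{n\ge0}$ in which
$V_n(y;v_1,\dots,v_n)$ is a power series over $A$, symmetric in the $v$'s. It may depend
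on one further variable $y'$. Sequences are multiplied by the rule
\[
(UV)_n=\sum_{I\subseteq[n]}U_{|I|}(y;v_I)\,V_{n-|I|}(y;v_{[n]\setminus I}).
\]
A series in $y,y'$ is regarded as a sequence with $V_n=0$ for $n>0$. A sequence is
invertible when $V_0$ is. Put $\sigma(v)=\frac2c\sinh\frac{cv}2$ and define
\begin{align*}
(TV)_n={}&\beta\,\partial_yV_n+V_{n+1}(y;y,v_1,\dots,v_n)\\
&+\alpha\sum_{s=1}^n\partial_{v_s}
\frac{V_{n-1}(v_s;\hat v_s)-\cosh\frac{c(v_s-y)}2\;V_{n-1}(y;\hat v_s)}{\sigma(v_s-y)},
\end{align*}
where $\hat v_s$ is the list of the $v$'s without $v_s$. Given $X\in A[[y]]$ with $X'(0)$
invertible, the \emph{local equation} is
\begin{equation}\label{eq:local}
\big(X(y')-X(y)-\nu+\hbar T\big)F=\sigma(y-y').
\end{equation}
The unknowns are sequences $F$ and $\nu$, where $\nu$ does not depend on $y'$ and
$\nu\equiv0\pmod\hbar$. The \emph{flat equation} is \eqref{eq:local} with $c=0$ in $T$
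and $\sigma$. We parametrize $X$ by
\begin{equation}\label{eq:param}
-X'(y)=\frac{e^{-cy}}a\,\big(1-\varphi(y)\big),\qquad
\varphi(y)=\sum_{s\ge1}t_s\frac{y^s}{s!},
\end{equation}
and assign the degrees $\deg t_s=s$, $\deg c=1$, $\deg\alpha=2$ and $\deg\beta=1$.

\begin{lemma}\label{lem:local}
Equation \eqref{eq:local} has a unique solution. It has the form
$\nu=\sum_{d\ge1}\hbar^da^{d-1}\nu^{(d)}$, where each Taylor coefficient of
$\nu^{(d)}_n$ is a universal polynomial in $\alpha,\beta,c,t_1,t_2,\dots$, homogeneous in
$(t,c)$. The polynomial $P_d(t,c)=\nu^{(d)}_0(0)$ is homogeneous of degree $2d-1$ in
$(t,c)$ and of degree $d$ in $(\alpha,\beta)$. Modulo $c^2$, it is unchanged if we solve
the flat equation with the same series $X$.
\end{lemma}

\begin{proof}
Modulo $\hbar$ we must have $F=\sigma(y-y')/(X(y')-X(y))$, which is invertible. Setting
$y'=y$ shows that \eqref{eq:local} is equivalent to the pair of equations
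\[
\nu=\hbar\,\frac{TF}F\Big|_{y'=y},\qquad
F=\frac{\sigma(y-y')+\nu F-\hbar TF}{X(y')-X(y)}.
\]
The first equation makes the division in the second exact. If $F$ is known modulo
$\hbar^r$, these equations determine $\nu$, and then $F$, modulo $\hbar^{r+1}$. This
proves existence and uniqueness. The same induction shows that the coefficients of
$\hbar^d$ in $F$ and in $\nu$ are $a^{d+1}$ and $a^{d-1}$ times polynomials.

The substitution $V_n\mapsto r^nV_n$, $\beta\mapsto r\beta$, $\alpha\mapsto r^2\alpha$
has the effect of multiplying $T$ by $r$. This gives the homogeneity in
$(\alpha,\beta)$. The substitution $V_n\mapsto r^nV_n(ry,ry';rv)$, $c\mapsto rc$ also
multiplies $T$ by $r$. It replaces $X(y)$ by $X(ry)$, that is, $a$ by $a/r$ and $t_s$ by
$r^st_s$. This gives the homogeneity in $(t,c)$, and in particular
$r^{1-d}P_d(r^st_s,rc)=r^dP_d(t,c)$. The last claim holds because $T$ and $\sigma$ are
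even in $c$.
\end{proof}

Let $D=u\,d/du$, and define
\begin{equation}\label{eq:at}
\tilde R=\sum_{l\ge2}(l-1)R_lu^l,\qquad C=\frac1{1-\tilde R},\qquad
a=uC,\qquad t_s=C\cdot D^s\tilde R .
\end{equation}
Here $C$ is the series of Goulden and Rattan \cite{GR}.

\begin{proposition}\label{prop:jack}
With $\beta=1-\alpha$ and the substitution \eqref{eq:at},
\[
\sum_{k\ge1}\alpha\,\Ch_k\,u^k=R(u)-\frac\beta2+\sum_{d\ge1}a^{d-1}P_d(t,1).
\]
Consequently, for $d=2i-j\ge2$,
\[
\sum_kK_k^{(i,j)}u^k=[\alpha^{i-j}\beta^j]\;a^{d-1}P_d(t,1).
\]
\end{proposition}

\begin{proof}
Fix $\lambda$ and $\alpha>0$. Make the substitution $p_s\mapsto\delta_{s1}-p_s$ in
$J_\lambda$ and in $L$, and let $\Psi$ be the image of $J_\lambda$. Its constant term is
$1$. Put
\[
\Delta(u)=\alpha\sum_{s\ge1}su^s\frac\partial{\partial p_s},\qquad
\kappa=-\Delta(u)\log\Psi,\qquad
H=\frac1\Psi\sum_{b\ge0}u^b\big((z-L)^{-1}\big)_{b0}\Psi .
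\]
At $p=0$ we have $\kappa=\sum_k\alpha\Ch_ku^k$. By \eqref{eq:NS}, $H=G(z)$ at $u=0$.
The equation $(z-L)(z-L)^{-1}=1$ therefore gives
\begin{equation}\label{eq:global}
\Big(z-\frac1u-\kappa+\beta D+\Delta(u)\Big)H+\sum_{s\ge1}p_s\,[u^{-s}H]_+=1-\frac{G(z)}u,
\end{equation}
where $[\;]_+$ keeps the nonnegative powers of $u$. Substitute $z=1/w+R(w)$. Then
$G(z)=w$, and $H$ becomes a power series in $u,w,p$ that is divisible by $w$.

Encode a series $V$ in the $p$'s by $V_n=\Delta(v_1)\cdots\Delta(v_n)V|_{p=0}$. Products
become products of sequences, and $\Delta(u)H$ becomes $H_{n+1}(u;u,v_1,\dots,v_n)$.
The sum in \eqref{eq:global} becomes
\[
\alpha\sum_sv_s\partial_{v_s}\Big(v_s\,\frac{H_{n-1}(v_s;\hat v_s)-H_{n-1}(u;\hat v_s)}{v_s-u}\Big).
\]
Now replace $u,w,v_s$ by $ue^y,ue^{y'},ue^{v_s}$, and write $H=u\,e^{(y'-y)/2}F$.
Multiply \eqref{eq:global} by $e^{(y-y')/2}$. The right side becomes
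$2\sinh\frac{y-y'}2$, and $\beta D$ becomes $\beta\partial_y-\beta/2$. With
$\xi=v_s-y$, the bracket above becomes $u$ times
\[
\frac{F(v_s)-e^{\xi/2}F(y)}{2\sinh(\xi/2)}
=\frac{F(v_s)-\cosh(\xi/2)F(y)}{2\sinh(\xi/2)}-\frac{F(y)}2 .
\]
The last term is killed by $\partial_{v_s}$. We obtain \eqref{eq:local} over
$\mathbb R[[u]]$, with $c=1$, $\hbar=u$ and
\[
X(y)=e^{-y}+uR(ue^y),\qquad \nu=u\big(\kappa-R(ue^y)+\beta/2\big).
\]
Since $-X'(y)=e^{-y}(1-\tilde R(ue^y))$, the parameters in \eqref{eq:param} are $C$ and
the $t_s$ of \eqref{eq:at}. The first claim now follows from Lemma~\ref{lem:local}.

The coefficient of $u^k$ in $a^{d-1}P_d(t,1)$ has weight $k+1-d$. The polynomials
$\alpha^g(1-\alpha)^{d-2g}$ are linearly independent. These two facts give the second
claim.
\end{proof}

\begin{lemma}\label{lem:sym}
If $\beta=1-\alpha$, then in the solution of the flat equation each $\nu_n$ is symmetric
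in all of $y,v_1,\dots,v_n$.
\end{lemma}

\begin{proof}
Let $\Pi_d(t,c)$ be a fixed Taylor coefficient of the difference between $\nu_n^{(d)}$
and its image under $y\leftrightarrow v_1$, where $n\ge1$. In the preceding proof,
$\nu_n$ is a multiple of $\Delta(u)\Delta(v_1)\cdots\Delta(v_n)\log\Psi|_{p=0}$, which
is symmetric. Hence $\sum_da^{d-1}\Pi_d(t,1)=0$ under \eqref{eq:at}, for all $\lambda$
and $\alpha>0$.

By algebraic independence, this identity holds for indeterminate $R_l$. Comparing
weights shows that each summand vanishes. Take $\tilde R$ to be a polynomial, so that the
$t_s$ are rational functions of $u$. At $u=1$, finitely many of them can be given
arbitrary values. Thus $\Pi_d(t,1)=0$, and $\Pi_d(t,c)=0$ by homogeneity. Now set $c=0$.
\end{proof}

\section{Dunkl operators and the flat equation}\label{sec:dunkl}

In this section $c=0$. We attach the parameters $a$ and $t_s$ to the moving point $y$,
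by writing
\[
-X'(y+\eps)=a^{-1}(1-\varphi(\eps)),\qquad\text{that is,}\qquad
a=-1/X',\quad t_s=aX^{(s+1)}.
\]
The flat equation is invariant under translation, so
$\nu_0(y)=\sum_d\hbar^da^{d-1}P_d(t,0)$.

Our aim is to prove identities between polynomials in $a$ and the $t_s$ that are
homogeneous in $(\alpha,\beta)$. We may therefore assume $\beta=1-\alpha$ and work over
$\Bbbk=\Q(\alpha)$. Each identity involves finitely many derivatives of $X$, so we may
also assume that $X(0)=0$ and that the compositional inverse $Y$ of $X$ is a polynomial.

We identify sequences with power series in $y,p_1,p_2,\dots$ by
$V_n=\Delta(v_1)\cdots\Delta(v_n)V|_{p=0}$, where now
$\Delta(v)=\alpha\sum_ssv^{s-1}\partial/\partial p_s$. Let $\Theta$ be the
$\Bbbk[[p]]$-linear map that sends $y^s$ to $p_s$ for $s\ge1$, and $1$ to $0$. Then
\[
TV=\beta\,\partial_yV+\Delta(y)V+\Theta_v\,\frac{V(v)-V(y)}{v-y},
\]
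where $\Theta_v$ is $\Theta$ acting on the variable $v$. Put $\sD=-\hbar T$. For a
polynomial $g$, write $g[x,x']=(g(x)-g(x'))/(x-x')$. The next lemma is a form of the
Dunkl operators at infinity of Sergeev and Veselov \cite{SV}.

\begin{lemma}\label{lem:dunkl}
There are operators $I_g$, linear in the polynomial $g$, which commute with each other
and with $\sD$, and satisfy $I_1=0$ and $[I_g,y]=-\hbar\alpha\,g'(\sD)$. If $V$ does not
depend on $y$, then $I_gV=\Theta\,g(\sD)V$ and
\[
[\sD^r,y]\,V=-\hbar\Big(\beta r\,\sD^{r-1}+\sum_{b=0}^{r-1}\sD^{r-1-b}I_{x^b}\Big)V .
\]
\end{lemma}

\begin{proof}
In $N$ variables $y_1,\dots,y_N$, let $s_{ij}$ denote the transpositions. The Dunkl
operators
\[
D_i=\alpha\,\partial_{y_i}+\sum_{j\ne i}\frac{1-s_{ij}}{y_i-y_j}
\]
commute \cite{D}. They satisfy $[D_1,y_1]=\alpha+\sum_{j\ne1}s_{1j}$, and
$[D_j,y_1]=-s_{1j}$ for $j\neq1$. It follows that
\[
[g(D_1),y_1]=\alpha g'(D_1)+\sum_{j\ne1}g[D_1,D_j]\,s_{1j},\qquad
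\Big[\sum_jg(D_j),y_1\Big]=\alpha g'(D_1).
\]
On symmetric polynomials, the first expression equals
$-\beta g'(D_1)+\sum_{j=1}^Ng[D_1,D_j]$.

Put $y=y_1$ and $p_s=-\sum_jy_j^s$. Then $D_1V=-TV+N(V(y)-V(0))/y$. The operator
$-\sum_jg(\hbar D_j)$ also maps polynomials in $y,p$ to polynomials in $y,p$, with
coefficients polynomial in $N$. Indeed, $D_j$ has this property on polynomials in
$y_1,y_j,p$, and summing over $j\ne1$ replaces $y_j^s$ by $-p_s-y^s$ for $s\geq 1$, and
$1$ by $N-1$.

In any fixed degree, $y$ and the $p_s$ are algebraically independent for large $N$. So
all the relations above are polynomial identities in $N$. Set $N=0$, and let $I_g$ be the
resulting specialization of $-\sum_jg(\hbar D_j)$. Each of our operators is a finite sum
of homogeneous ones, so it extends to power series.
\end{proof}

Let $\kappa=X(y)+\nu$ and $\cD=\kappa-\hbar T$. Give $y,p_s,\hbar$ the degrees $1,s,2$.
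Then $\cD$ raises the order of a series by at least one. With $x=X(y')$, the flat
equation reads $(x-\cD)F=y-Y(x)$. Write $F=\sum_rx^rF^r$ and $Y=\sum_r Y_rx^r$. Then
$-\cD F^0=y$ and $Y_r=\cD F^r-F^{r-1}$ for $r\ge1$. Applying $\cD^r$ and summing gives
\begin{equation}\label{eq:YD}
Y(\cD)\,1=y .
\end{equation}
Conversely, \eqref{eq:YD} gives the solution $F=-Y[x,\cD]1$. Hence \eqref{eq:YD},
together with $\nu\equiv 0\pmod\hbar$, characterizes $\nu$.

By Lemma~\ref{lem:sym}, we have $\kappa=\Delta(y)W$ for some series $W$ in $p$ and
$\hbar$ that vanishes at $p=0$. Put $Z=e^{-W/\hbar}\in\Bbbk((\hbar))[[p]]$. Then
$Z^{-1}\sD Z=\cD$, so \eqref{eq:YD} becomes $Y(\sD)Z=yZ$. Define
\begin{align*}
\br{g_0(x_0)\cdots g_n(x_n)}_n&=Z^{-1}g_0(\sD)I_{g_1}\cdots I_{g_n}Z\,\big|_{p=0}\\
&=g_0(\cD)\,\Theta g_1(\cD)\cdots\Theta g_n(\cD)\,1\,\big|_{p=0}.
\end{align*}
Since $\cD$ raises the order, this extends to a $\Bbbk[[y,\hbar]]$-linear functional on
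power series in $y,x_0,\dots,x_n$. We use the coordinates $\eps_s=Y(x_s)-y$, and write
$\eps$ for $\eps_0$ when $n=0$. Finally, put
\[
\bar\varphi(\eps,\eps')=\sum_{s\ge1}\frac{t_s}{(s+1)!}\,h_s(\eps,\eps'),
\]
which is the mean value of $\varphi$ between $\eps$ and $\eps'$.

\begin{proposition}\label{prop:rec}
We have $\br1_0=1$. If $n\ge1$ and $g$ is independent of one of $\eps_0,\dots,\eps_n$,
then $\br g_n=0$. For every series $g(\eps_0,\dots,\eps_n)$,
\begin{align*}
\frac{\br{\eps_0\,g}_n}{\hbar a}
={}&\beta\Big\langle\frac{\partial_{\eps_0}g}{1-\varphi(\eps_0)}\Big\rangle_n
+\Big\langle\frac{g-g|_{\eps_0\to\eps_{n+1}}}
{(\eps_0-\eps_{n+1})\,(1-\bar\varphi(\eps_0,\eps_{n+1}))}\Big\rangle_{n+1}\\
&+\alpha\sum_{s=1}^n\Big\langle\frac{(\partial_{\eps_s}g)|_{\eps_s\to\eps_0}}{1-\varphi(\eps_0)}\Big\rangle_{n-1}.
\end{align*}
\end{proposition}

\begin{proof}
The vanishing holds because $I_1=0$ and because the image of $\Theta$ vanishes at $p=0$.

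Let $V=I_{g_1}\cdots I_{g_n}Z$, and let $V^{(s)}$ be the same expression with $I_{g_s}$
omitted. From Lemma~\ref{lem:dunkl} and $Y(\sD)Z=yZ$ we obtain
\begin{equation}\label{eq:merge}
(Y(\sD)-y)\,V=-\hbar\alpha\sum_sg_s'(\sD)\,V^{(s)} .
\end{equation}
Apply $g_0(\sD)$, and move $y$ to the left using Lemma~\ref{lem:dunkl}. For
$g=\prod_s g_s(x_s)$ this gives
\[
\br{\eps_0g}_n=-\hbar\Big(\beta\br{\partial_{x_0}g}_n
+\Big\langle\frac{g-g|_{x_0\to x_{n+1}}}{x_0-x_{n+1}}\Big\rangle_{n+1}
+\alpha\sum_s\br{(\partial_{x_s}g)|_{x_s\to x_0}}_{n-1}\Big).
\]
The identity extends to all $g$ by linearity and continuity. It remains to substitute
$dx/d\eps=-(1-\varphi(\eps))/a$ and
$x-x'=-(\eps-\eps')(1-\bar\varphi(\eps,\eps'))/a$.
\end{proof}

These relations are the loop equations of a $\beta$-ensemble, specialized to zero
particles. They determine all brackets by induction on the power of $\hbar$, and they
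contain no subtraction when $g$ is a monomial. We now read them with $\alpha$ and $\beta$
independent. For a monomial $g$ of degree $r$ in the $\eps$'s,
\begin{equation}\label{eq:pos}
a^{-d}[\hbar^d]\br g_n\in\Q_{\ge0}[\alpha,\beta,t_1,t_2,\dots],
\end{equation}
and this polynomial is homogeneous of degree $2d-r$ in $t$ and of degree $d+n$ in
$(\alpha,\beta)$. Note also that $\br\eps_0=0$.

Write $t_\rho=\prod_st_{\rho_s}$. For $d\ge2$, define $w_\rho$, $A_d$ and $\cF_d$ by
\begin{equation}\label{eq:Ad}
\tfrac12[\hbar^d]\br{\eps^2}_0=a^d\sum_{|\rho|=2d-2}w_\rho\,t_\rho,\qquad
A_d=\sum_\rho\frac{w_\rho\,t_\rho}{d-1+\ell(\rho)},\qquad \cF_d=a^{d-1}A_d .
\end{equation}

\begin{proposition}\label{prop:var}
Let $d\ge2$. Then $a^{d-1}P_d(t,0)=\partial_y\cF_d$. Under a variation
$\delta X=f'(y)$, we have $\delta\cF_d=[\hbar^d]\br{f(y+\eps)}_0$.
\end{proposition}

\begin{proof}
Let $f$ be a polynomial divisible by $y^2$, and let $\tau^2=0$. Replacing $X$ by
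$X+\tau f'$ replaces $Y$ by $Y+\tau g'$, where $g=-f(Y)$. By \eqref{eq:merge}, the
series $Z+\tau I_gZ/(\hbar\alpha)$ solves $Y(\sD)Z=yZ$ for the new $Y$. The corresponding
variation of $\kappa$ is
\[
-\alpha^{-1}\Delta(y)\,\Theta\,g(\cD)1 .
\]
This is congruent to $f'$ modulo $\hbar$. So, by the characterization \eqref{eq:YD}, it
is the variation of the solution of the flat equation. For any $V$ we have
$\Delta(y)\Theta V=\alpha\,\partial_yV$ at $p=0$. Therefore
\begin{equation}\label{eq:dnu}
\delta\big(a^{d-1}P_d(t,0)\big)=\partial_y\,[\hbar^d]\br{f(y+\eps)}_0 .
\end{equation}
Both sides are polynomials in $a$, the $t_s$ and $f'',f''',\dots$, so \eqref{eq:dnu}
holds for every $f$.

Take $f=y^2/2$. Then $\delta a=a^2$ and $\delta t_s=at_s$, so that
\[
\delta(a^{d-1}t_\rho)=(d-1+\ell(\rho))\,a^dt_\rho .
\]
Thus this $\delta$ is injective on $a^{d-1}\Q[\alpha,\beta,t]$, and
$\delta\cF_d=\frac12[\hbar^d]\br{\eps^2}_0$. Since $\delta$ commutes with $\partial_y$,
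equation \eqref{eq:dnu} gives the first claim.

For general $f$, the two sides of the second claim are differential polynomials that are
linear in $f$. By \eqref{eq:dnu} they have the same derivative, so they are equal.
\end{proof}

\section{Two positive polynomials and the proof of the Main Theorem}\label{sec:proof}

Evaluate the differential polynomial $\cF_d$, at $y=0$, on the series $X$ of
\eqref{eq:param}, with $c$ now arbitrary. The result has the form
\begin{equation}\label{eq:AB}
a^{d-1}\big(A_d(t)+c\,B_d(t)+O(c^2)\big),
\end{equation}
where $B_d$ is homogeneous of degree $2d-3$ in $t$ and of degree $d$ in
$(\alpha,\beta)$. The coefficients of $A_d$ are nonnegative by \eqref{eq:pos}. The sign
of $B_d$ is less clear, because $e^{-cy}$ contributes terms of both signs.

\begin{lemma}\label{lem:AB}
Let $d\ge2$ and $2g+j=d$. The monomial $\alpha^g\beta^jt_\rho$ has a strictly positive
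coefficient in $A_d$ for every $\rho\vdash2d-2$, and in $B_d$ for every $\rho\vdash2d-3$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:param} in $c$ at $c=0$ gives the variation $\delta X=f'$ with
$f''(y)=y(1-\varphi(y))/a$. We may take $f(\eps)=\eps\,q(\eps)/a$, where
\[
q(\eps)=\frac{\eps^2}6-\sum_{s\ge1}\frac{t_s\,\eps^{s+2}}{s!\,(s+2)(s+3)} .
\]
Propositions~\ref{prop:var} and~\ref{prop:rec} give
\[
a^{d-1}B_d=[\hbar^{d-1}]\Big(\beta\Big\langle\frac{q'(\eps)}{1-\varphi}\Big\rangle_0
+\Big\langle\frac{q[\eps_0,\eps_1]}{1-\bar\varphi}\Big\rangle_1\Big).
\]
With $h_s=h_s(\eps_0,\eps_1)$, the two series inside the brackets are
\begin{align*}
\frac{q'(\eps)}{1-\varphi}&=\frac\eps3+\frac1{1-\varphi}\sum_{s\ge1}\frac{t_s}{s!}
\Big(\frac13-\frac1{s+3}\Big)\eps^{s+1},\\
\frac{q[\eps_0,\eps_1]}{1-\bar\varphi}&=\frac{h_1}6+\frac1{1-\bar\varphi}\sum_{s\ge1}\frac{t_s}{s!}
\Big(\frac{h_1h_s}{6(s+1)}-\frac{h_{s+1}}{(s+2)(s+3)}\Big).
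\end{align*}
In the last parenthesis, $\eps_0^{s+1}$ and $\eps_1^{s+1}$ have coefficient
\[
\frac1{6(s+1)}-\frac1{(s+2)(s+3)}=\frac{s(s-1)}{6(s+1)(s+2)(s+3)}\ge0 .
\]
Every mixed monomial of degree $s+1$ has a coefficient larger than this by $1/(6(s+1))$.
Both series therefore have nonnegative coefficients, and so does $B_d$, by
\eqref{eq:pos}.

We turn to strict positivity. Put $\gamma_r=a^{-r}[\hbar^r]\br{\eps^{2r}}_0$, so that
$\gamma_0=1$ and $\gamma_1=\beta$. For $r\ge2$, Proposition~\ref{prop:rec} gives the
coefficientwise inequalities
\[
a^{1-r}[\hbar^{r-1}]\br{\eps_0^{2r-3}\eps_1}_1\ \ge\ \alpha\gamma_{r-2},\qquad
\gamma_r\ \ge\ \beta\gamma_{r-1}+\alpha\gamma_{r-2}.
\]
By induction, every monomial of degree $r$ in $(\alpha,\beta)$ occurs in
$\beta\gamma_{r-1}+\alpha\gamma_{r-2}$.

For $\rho\vdash2d-3$, the first series above contains $t_\rho\eps^{2d-2}$ and the second
contains $t_\rho\eps_0^{2d-3}\eps_1$. Hence the coefficient of $t_\rho$ in $B_d$
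dominates a positive multiple of $\beta\gamma_{d-1}+\alpha\gamma_{d-2}$. For $A_d$, we
use
\[
\br{\eps^2}_0=\hbar a\Big(\beta\Big\langle\frac1{1-\varphi}\Big\rangle_0
+\Big\langle\frac1{1-\bar\varphi}\Big\rangle_1\Big).
\]
For $\rho\vdash2d-2$, these two series contain $t_\rho\eps^{2d-2}$ and
$t_\rho\eps_0^{2d-3}\eps_1$, respectively, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Moving the base point in \eqref{eq:param} acts on the parameters by the derivation
\[
\partial a=a(c+t_1),\qquad\partial t_s=t_{s+1}+t_1t_s .
\]
By Lemma~\ref{lem:local}, Proposition~\ref{prop:var} and \eqref{eq:AB},
\[
a^{d-1}P_d(t,c)\equiv\partial\big(a^{d-1}(A_d+cB_d)\big)\pmod{c^2}.
\]
Both sides are homogeneous of degree $2d-1$ in $(t,c)$. Set $c=1$ and substitute
\eqref{eq:at}, under which $\partial$ becomes $D$. We get
\begin{equation}\label{eq:final}
a^{d-1}P_d(t,1)=D\big(a^{d-1}(A_d+B_d)\big)+a^{d-1}E_d(t),
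\end{equation}
where the polynomial $E_d$ has degree at most $2d-3$ in $t$.

For a partition $\rho$ with $s$ parts, we have
$a^{d-1}t_\rho=u^{d-1}C^{d-1+s}\prod_bD^{\rho_b}\tilde R$. Expanding
$C^{d-1+s}=(1-\tilde R)^{-(d-1+s)}$ by the binomial theorem gives
\[
a^{d-1}t_\rho=\frac{|\Aut\,\rho|}{(d-2+s)!}\sum_\mu(\ell(\mu)+d-2)!\;m_\rho(\mu)\,\cR_\mu\,u^{|\mu|+d-1}.
\]
The operator $D$ multiplies the coefficient of $u^k$ by $k$. So
Proposition~\ref{prop:jack} and \eqref{eq:final} give \eqref{eq:main}, with $e_{ij}$
coming from $E_d$ and
\[
c_\rho^{(i,j)}=\frac{|\Aut\,\rho|}{(d-2+\ell(\rho))!}\;[\alpha^{i-j}\beta^jt_\rho]\,(A_d+B_d).
\]
These numbers are positive by Lemma~\ref{lem:AB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $|\mu|^r=\sum_{\rho\vdash r}\frac{r!}{\prod_s\rho_s!}\,m_\rho(\mu)$. All the
$c_\rho^{(i,j)}$ with $|\rho|=2d-2$ are strictly positive. Hence
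$\sum_{|\rho|=2d-2}c_\rho^{(i,j)}m_\rho(\mu)$ lies between two positive multiples of
$|\mu|^{2d-2}$, uniformly in $\mu$. The other terms in the parenthesis of
\eqref{eq:main} are $O(k^{2d-2})$, also uniformly in $\mu$.
\end{proof}

We close with the case $d=2$. The recursion gives
\[
A_2=\Big(\frac{\beta^2}8+\frac\alpha{24}\Big)t_2+\Big(\frac{\beta^2}6+\frac\alpha{12}\Big)t_1^2,
\qquad B_2=\frac{\beta^2+\alpha}{12}\,t_1 .
\]
Thus $\sum_\rho c_\rho^{(2,2)}m_\rho=\frac18m_2+\frac16m_{11}+\frac1{12}m_1$. At $k=5$
this yields $35R_4+10R_2^2$, which is the value of $K_5^{(2,2)}$ in the tables of
\cite{L2}.

\end{document}
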